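# Multi-solitons with equal velocities for the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions of the focusing nonlinear Schrödinger equation which converge to a sum of $k$ ground states with the same frequency and the same velocity. We construct such solutions for every $k$, in every dimension, and for every energy-subcritical power except the mass-critical one. The solitons separate like $\log t$, and their limiting shape can be any attractive central configuration of touching balls, with or without symmetry. For mass-supercritical powers we also prove a converse. On the line for every $k$, and in every dimension for $k\le3$, all such solutions follow an explicit law for the distances, and their phases lock.

## 1. Introduction

This paper deals with the focusing nonlinear Schrödinger equation
$$i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad u(t_0)\in H^1(\mathbb R^d),\tag{1.1}$$
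where
$$d\ge1,\qquad p>1,\qquad (d-2)p<d+2,\qquad p\ne1+\tfrac4d.\tag{1.2}$$
The Cauchy problem is locally well posed in $H^1$, with uniqueness in $L^\infty_tH^1$, and a solution exists as long as its $H^1$ norm stays bounded (see Cazenave [2, Chapter 4]). The mass, the momentum and the action
$$S(u)=\int\Big(\tfrac12|\nabla u|^2+\tfrac12|u|^2-\tfrac1{p+1}|u|^{p+1}\Big)dx$$
are conserved. Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$ (see [2] and Kwong [14]). For some $c_Q>0$, as $|x|\to\infty$,
$$Q(x)=c_Q|x|^{-\frac{d-1}2}e^{-|x|}\big(1+O(|x|^{-1})\big),\qquad \nabla Q(x)=-Q(x)\Big(\frac x{|x|}+O(|x|^{-1})\Big).\tag{1.3}$$
Scaling and Galilean transforms turn $e^{it}Q$ into solitons of any frequency and velocity. A *multi-soliton* is a solution which approaches a decoupled sum of solitons in $H^1$ as $t\to+\infty$. The following is known.

– *Distinct velocities.* Multi-solitons exist for any number of solitons with pairwise distinct velocities. This is due to Merle [18], Martel and Merle [16], and Côte, Martel and Merle [6]. The interactions are then exponentially small in time.

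– *Equal velocities, integrable case.* For $d=1$ and $p=3$, inverse scattering gives the multiple-pole solutions, made of $k$ identical solitons at logarithmic distances (Zakharov and Shabat [23], Olmedilla [20], Schiebold [21]).

– *Equal velocities, non-integrable case.* In the mass-critical case, Martel and Raphaël [17] built solitons which concentrate at the vertices of a regular polygon. They predicted bounded multi-solitons with logarithmic distances under (1.2). Nguyen [19] constructed a symmetric pair of this kind.

By symmetry, we may take the common frequency equal to $1$ and the common velocity equal to $0$. For $k\ge2$, we call *$k$-cluster* a solution $u\in C([t_0,\infty),H^1)$ such that, for some $x_j(t)\in\mathbb R^d$ and $\theta_j(t)\in\mathbb R$,
$$\Big\|u(t)-e^{it}\sum_{j=1}^ke^{i\theta_j(t)}Q(\cdot-x_j(t))\Big\|_{H^1}\to0,\qquad D(t):=\min_{j\ne l}|x_j(t)-x_l(t)|\to\infty.\tag{1.4}$$
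We always use the $C^1$ parameters given by Proposition 2.1 below. To our knowledge, the following questions were open:

*Do $k$-clusters exist for every $k$ when the equation is not integrable, even on the line? How can a cluster behave as $t\to\infty$?*

We answer the first question in the whole range (1.2). We answer the second for $p>1+\frac4d$, when $d=1$ or $k\le3$.

Define $q$, and the length $\ell(t)$ for large $t$, by
$$q(r)=c_1r^{-\frac{d-1}2}e^{-r},\qquad c_1=\frac{4c_Q}{\|Q\|_{L^2}^2}\int Q^p(x)e^{x\cdot e_1}dx,\qquad q(\ell(t))=\frac2{t^2}.$$
Thus $\ell(t)=2\log t-\frac{d-1}2\log(2\log t)+\log\frac{c_1}2+o(1)$.

Let $X=(X_1,\dots,X_k)\in(\mathbb R^d)^k$ satisfy $\min_{j\ne l}|X_j-X_l|=1$. We write $j\sim l$, and speak of a *contact*, if $|X_j-X_l|=1$. We say that $X$ is a *central configuration* if there are real weights $\sigma_{jl}=\sigma_{lj}$ such that
$$X_j=\sum_{l:\,l\sim j}\sigma_{jl}(X_j-X_l),\qquad j=1,\dots,k.\tag{1.5}$$
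This implies $\sum_jX_j=0$. We say that $X$ is *attractive* if its contact graph is connected and the weights can be taken positive. Two attractive examples play a special role, and in both the weights are unique:

– the *chain* $X_j=(j-\frac{k+1}2)e_1$, with $\sigma_{j,j+1}=\frac{j(k-j)}2$;

– for $k=3$ and $d\ge2$, the centered equilateral *triangle*, with $\sigma_{jl}=\frac13$.

**Theorem 1 (Asymptotics of clusters).** *Assume (1.2) and $p>1+\frac4d$. Let $u$ be a $k$-cluster.*

*(i) The function $D-\ell$ is bounded above for large $t$. If it is also bounded below, then $(x_1(t),\dots,x_k(t))/(2\log t)$ is bounded, and its limit points are central configurations.*

*(ii) Suppose that $d=1$ or $k\le3$. Then $D-\ell$ is bounded. After relabeling, either all the limit points are images of the chain by orthogonal maps, or they all are images of the triangle. The center of mass $\frac1k\sum_jx_j(t)$ converges, the $e^{i\theta_j(t)}$ converge to a common limit, and*
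$$|x_j(t)-x_l(t)|=\ell(t)-\log\sigma_{jl}+o(1)\qquad\text{for all }j\sim l.\tag{1.6}$$

*Remark.* No symmetry and no rate of convergence are assumed in (1.4).

All the behaviors in (ii) occur, and in higher dimensions so do many others.

**Theorem 2 (Existence of a cluster with prescribed shape).** *Assume (1.2). Let $X$ be an attractive central configuration of $k\ge2$ points, and let $\zeta_0\in\mathbb R^d$. There is a solution $u\in C([t_0,\infty),H^1)$ of (1.1) such that*
$$\Big\|u(t)-e^{it}\sum_{j=1}^kQ(\cdot-x_j(t))\Big\|_{H^1}\to0,\qquad x_j(t)=\ell(t)X_j+O(1),\qquad\frac1k\sum_{j=1}^kx_j(t)\to\zeta_0.$$
*Moreover, (1.6) holds for a positive solution $(\sigma_{jl})$ of (1.5). In particular, $k$-clusters exist for all $k\ge2$.*

*Remark.* Other attractive configurations are the regular polygons, and the centered rectangular blocks of $\mathbb Z^d$, which are products of chains. There are also the stars $\{0\}\cup\{n\nu_a: 1\le n\le n_0,\ 1\le a\le a_0\}$, where the $\nu_a$ are unit vectors with zero sum and mutual angles larger than $\pi/3$. The contact between $(n-1)\nu_a$ and $n\nu_a$ has weight $n+\dots+n_0$. Already for $k=5$ and $d=2$, stars give a continuum of non-congruent shapes.

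On the line the two theorems match. Define $\bar\zeta_j(t)$ by
$$\bar\zeta_{j+1}(t)-\bar\zeta_j(t)=\log\frac{c_1t^2}{j(k-j)},\qquad\sum_{j=1}^k\bar\zeta_j(t)=0.$$

**Corollary 1.1 (Clusters on the line).** *Let $d=1$ and $k\ge2$. For all $p>1$ with $p\ne5$, and all $\zeta_0,\theta_0\in\mathbb R$, there is a solution of (1.1) such that*
$$\Big\|u(t)-e^{i(t+\theta_0)}\sum_{j=1}^kQ(\cdot-\bar\zeta_j(t)-\zeta_0)\Big\|_{H^1}\to0.\tag{1.7}$$
*If $p>5$, every $k$-cluster satisfies (1.7) for some $\zeta_0$ and $\theta_0$.*

*Remark.* We do not classify clusters for $p<1+\frac4d$. For $d\ge2$ and $k\ge4$, we do not know whether $D-\ell$ is always bounded below. For $d\ge2$, Theorem 1 does not assert that the orientation converges. No uniqueness is claimed in Theorem 2.

Strongly interacting solitons have been studied for several other models. Jendrej [12] described unstable pairs for the generalized KdV equations, and Jendrej and Lawrie [13] treated clusters of any number of kinks. Lan and Yuan [15] recently built three-solitons for the critical generalized KdV equation, and their introduction gives further references. For the damped Klein–Gordon equation, see Côte, Martel and Yuan [7] on the line, and Côte and Du [5] and Ishizuka [11] in higher dimensions. In these models each soliton has a fixed sign. For (1.1), the sign of the force depends on phases which move on the same time scale as the distances.

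Our method comes from the work of Côte and Zaag [8] on characteristic blow-up points of the semilinear wave equation. There, the centers of $k$ solitons solve a perturbed first-order Toda system, which has an explicit logarithmic solution with weights $j(k-j)/2$. In the time $\log t$, that solution is an equilibrium. A Lyapunov functional shows that it governs all multi-solitons, and a topological argument in a shrinking set shows that it is realized. We carry this scheme over to a Hamiltonian equation in three steps.

– We reduce (1.1) to a second-order Toda-type system for the positions and phases. On the line, this system was derived formally in [10, 24]. We justify it with a relative error $O(1/\log t)$. Following [12, 13], we bound the remainder by the conservation laws and use localized conserved quantities as velocities.

– For Theorem 1, we find Lyapunov functionals for this system. They are based on the virial identity, as in Chazy's analysis of the $n$-body problem [3].

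– For Theorem 2, we show that the equilibrium is hyperbolic, except in the directions which bend the configuration without stretching its contacts. Those directions are weakly contracted backward in time, by the stress form of rigidity theory (Connelly [4]). Balanced networks of ground states also appear in the stationary problem [1]. Unlike in [8], we solve backward in time and use compactness, as in [18, 16, 6].

Section 2 contains the proof of Theorem 1. Section 3 carries out the construction on bounded time intervals, and Section 4 completes the proofs of Theorem 2 and Corollary 1.1. The reduced system is justified in Appendix A.

## 2. Refined asymptotics of a cluster

### 2.1. The system satisfied by the parameters

Set $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and
$$m=\|Q\|_{L^2}^2,\qquad\kappa=\frac{p-1}{4-d(p-1)},\qquad\Lambda Q=\frac Q{p-1}+\frac12x\cdot\nabla Q.$$
Note that $\kappa>0$ if $p<1+\frac4d$, and $\kappa<0$ if $p>1+\frac4d$. The operator
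$$\mathcal L\varepsilon=S''(Q)\varepsilon=-\Delta\varepsilon+\varepsilon-pQ^{p-1}\operatorname{Re}\varepsilon-iQ^{p-1}\operatorname{Im}\varepsilon$$
vanishes on $\nabla Q$ and $iQ$, and
$$\mathcal L(ixQ)=-2i\nabla Q,\qquad\mathcal L\Lambda Q=-Q,\qquad\langle\nabla Q,xQ\rangle=-\frac m2\mathrm{Id},\qquad\langle\Lambda Q,Q\rangle=\frac m{4\kappa}.\tag{2.1}$$
We use two published facts.

**(S1)** (Weinstein [22].) *If $\kappa>0$, then $\langle\mathcal L\varepsilon,\varepsilon\rangle\ge c\|\varepsilon\|_{H^1}^2$ for all $\varepsilon$ orthogonal to $\nabla Q$, $iQ$ and $Q$.*

**(S2)** (See [9, 6].) *If $\kappa<0$, there are $e_0>0$ and nonzero functions $Z^\pm$, exponentially decaying together with their gradients, such that $\mathcal L(iZ^\pm)=\pm e_0Z^\pm$. Moreover, $\langle\mathcal L\varepsilon,\varepsilon\rangle\ge c\|\varepsilon\|_{H^1}^2$ for all $\varepsilon$ orthogonal to $\nabla Q$, $iQ$, $Z^+$ and $Z^-$.*

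We decompose solutions as
$$e^{-it}u=\sum_{j=1}^kQ_j+\varepsilon,\qquad\langle\varepsilon_j,xQ\rangle=0,\qquad\langle\varepsilon_j,i\Lambda Q\rangle=0,\tag{2.2}$$
where $Q_j=e^{i\theta_j}Q(\cdot-x_j)$ and $\varepsilon_j=e^{-i\theta_j}\varepsilon(\cdot+x_j)$. For $j\ne l$, let $r_{jl}=|x_l-x_j|$, $n_{jl}=(x_l-x_j)/r_{jl}$ and $A_{jl}=q(r_{jl})$. Define
$$F_j=\sum_{l\ne j}A_{jl}\cos(\theta_l-\theta_j)\,n_{jl},\qquad G_j=\sum_{l\ne j}A_{jl}\sin(\theta_l-\theta_j),\qquad U=\sum_{j<l}A_{jl}\cos(\theta_l-\theta_j),$$
$$A=\sum_{j<l}A_{jl},\qquad N=\|\varepsilon\|_{H^1}+A^{1/2}.$$
Let $a_j^\pm=\langle\varepsilon_j,Z^\pm\rangle$ if $\kappa<0$. These variables are absent if $\kappa>0$. We write $x=(x_j)_j$, $F=(F_j)_j$, $a=(a^+,a^-)$, and so on.

**Proposition 2.1 (The reduced system).** *There are $\alpha_0>0$ and $\delta\in(0,\frac12]$ with the following property. Suppose that, on a time interval, a solution $u$ stays within $H^1$ distance $\alpha_0$ of sums of $k$ solitons $e^{i\theta_j}Q(\cdot-x_j)$ with $D\ge1/\alpha_0$. Then (2.2) holds with locally unique $C^1$ parameters, and $\|\varepsilon\|_{H^1}$ is at most a constant times that distance. There are locally Lipschitz functions*
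$$v_j=-\frac4m\langle\varepsilon_j,i\nabla Q\rangle+O(N^2),\qquad\omega_j=\frac{4\kappa}m\langle\varepsilon_j,Q\rangle+O(N^2)\tag{2.3}$$
*such that, with $E=N^2/D+N^{2+\delta}$,*
$$\dot x=v+O(N^{1+\delta}),\qquad\dot\theta=\omega+O(N^{1+\delta}),\tag{2.4}$$
$$\dot v=F+O(E),\qquad\dot\omega=-\kappa G+O(E),\tag{2.5}$$
$$\dot a^\pm=\pm e_0a^\pm+O(N^{1+\delta}).\tag{2.6}$$
*Finally, $|S(u)-kS(Q)|\le CN^2$ and*
$$c\|\varepsilon\|_{H^1}^2\le S(u)-kS(Q)+\frac m4U+C|b|^2+CE,\tag{2.7}$$
*where $b=\omega$ if $\kappa>0$, and $b=a$ if $\kappa<0$.*

The proof is in Appendix A. Differential relations for Lipschitz functions are understood almost everywhere.

**Lemma 2.2 (Center of mass and mean phase).** *If $u$ is a cluster and $N(t)\le C/t$, then $\sum_jx_j(t)$ and $\sum_j\theta_j(t)$ converge.*

*Proof.* Letting $t\to\infty$, we see that $u$ has mass $km$ and momentum $0$. Expand both quantities using (2.2) and the overlap bound (A.1). This gives $\sum_j\langle\varepsilon_j,Q\rangle=O(N^{3/2})$ and $\sum_j\langle\varepsilon_j,i\nabla Q\rangle=O(N^{3/2})$. By (2.3) and (2.4), $\sum_j\dot x_j$ and $\sum_j\dot\theta_j$ are $O(t^{-1-\delta})$. ∎

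### 2.2. Proof of Theorem 1

Here $\kappa<0$, $u$ is a cluster, and $t$ is large. We have $N\to0$ and $S(u)=kS(Q)$. We first find the size of $A$, and then study the system in the time $\log t$.

**Part 1: The size of the interaction**

*Step 1: The exponential modes are negligible.* By (2.7), $N\le C(A^{1/2}+|a|)$. Let $\beta=A^{1/2+\delta/4}$. Since $|\dot A|\le CNA$, we have $\dot\beta=o(\beta)$. Also $N^{1+\delta}=o(\beta+|a|)$, so (2.6) gives
$$\frac d{dt}|a^+|\ge e_0|a^+|-o(\beta+|a|),\qquad\frac d{dt}|a^-|\le-e_0|a^-|+o(\beta+|a|).$$
Hence $\gamma=|a^+|-|a^-|-\beta$ satisfies $\dot\gamma\ge\frac{e_0}2\gamma$ wherever it is positive. As $\gamma\to0$, it follows that $\gamma\le0$ for large $t$. Then
$$\frac d{dt}\frac{|a^-|}\beta\le-\frac{e_0}2\frac{|a^-|}\beta+1.$$
Therefore $|a|\le C\beta$, and $N\le CA^{1/2}$.

Introduce the kinetic energy $K=\frac12|v|^2+\frac1{2|\kappa|}|\omega|^2\le CA$. Proposition 2.1 now reads
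$$(\dot x,\dot\theta)=(v,\omega)+O\Big(\frac{A^{1/2}}D\Big),\qquad(\dot v,\dot\omega)=(F,|\kappa|G)+O\Big(\frac AD\Big),\qquad U\ge cK-\frac{CA}D.\tag{2.8}$$
In particular, $A^{-1/2}$ has a bounded derivative. This gives
$$A(t)\ge\frac c{t^2},\qquad\int_t^\infty A\ge cA(t)^{1/2}.\tag{2.9}$$
Since $A$ is comparable to $q(D)$, the first inequality says that $D-\ell$ is bounded above. Likewise, $D-\ell$ is bounded below if and only if $A\le Ct^{-2}$.

*Step 2: If $d=1$ or $k\le3$, then $A\le Ct^{-2}$.* We first show that the forces cannot cancel:
$$|F|+|G|\ge cA.\tag{2.10}$$
Otherwise, along some $t_n\to\infty$, we have $A_{jl}e^{i(\theta_l-\theta_j)}/A\to\gamma_{jl}$ and $n_{jl}\to\nu_{jl}$, where the $\gamma_{jl}$ are not all zero and
$$\sum_l\operatorname{Re}\gamma_{jl}\,\nu_{jl}=0,\qquad\sum_l\operatorname{Im}\gamma_{jl}=0\qquad\text{for every }j.$$
The graph of pairs with $\gamma_{jl}\ne0$ then has no vertex of degree one, so it contains a cycle. Its edges have length $D+O(1)$. On the line such edges only join neighbors, so there is no cycle. Hence $k=3$, and the triangle is asymptotically equilateral. The two directions at each vertex are independent, so the three $\gamma_{jl}$ are purely imaginary. But $\gamma_{12}\gamma_{23}\gamma_{31}>0$ by definition. This contradiction proves (2.10).

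Next we build a bounded substitute for the virial multiplier $x/D$. Let $\varphi(s)=\max(0,\min(1,3-s))$. Set $\pi_{jj}=1$. For $j\ne l$, let $\pi_{jl}$ be the maximum, over all paths from $j$ to $l$, of the smallest value of $\varphi(r/D)$ on the edges of the path, $r$ being the length of the edge. Put
$$\hat X_j=\frac{\sum_l\pi_{jl}(x_j-x_l)}{D\sum_l\pi_{jl}}.$$
Since $\pi_{jl}>0$ implies $r_{jl}\le3kD$, we have $|\hat X|\le C$ and $|\frac d{dt}\hat X|\le CA^{1/2}/D$. If $r_{jj'}\le2D$, then $\pi_{jl}=\pi_{j'l}$ for all $l$, so that $\hat X_j-\hat X_{j'}=(x_j-x_{j'})/D$. As $A_{jl}(r_{jl}-D)\le CA$, we get
$$\hat X\cdot F=-U+O(A/D).$$

For a small constant $\mu>0$, consider
$$J=\hat X\cdot v-\mu\,\frac{v\cdot F+\omega\cdot G}A.$$
The derivatives of $F/A$ and $G/A$ are $O(|\dot x|+|\dot\theta|)$. By (2.8) and (2.10),
$$\dot J\le-U-\mu\frac{|F|^2+|\kappa||G|^2}A+C\mu K+\frac{CA}D\le-cA,$$
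if $\mu$ is fixed small and then $t$ is large. Moreover, $|J|\le CA^{1/2}\to0$. Hence $J(t)\ge c\int_t^\infty A>0$ and $\dot J\le-cJ^2$, which gives $J\le C/t$. By (2.9), $A\le Ct^{-2}$.

*Remark.* Four solitons on a square, with phases $1,i,-1,-i$, violate (2.10). This is the reason for the restriction in Theorem 1 (ii).

**Part 2: The system in logarithmic time**

*Step 3: The limiting shapes.* In this step $d$ and $k$ are arbitrary, and we assume $A\le Ct^{-2}$. Let $\tau=\log t$, and let a prime denote $d/d\tau$. Then $D=2\tau+O(\log\tau)$.

Since $\nabla_xU=F+O(A/D)$ and $\nabla_\theta U=G$, (2.8) gives $|\frac d{dt}(K-U)|\le CA^{3/2}/D$. Integrating from infinity,
$$U=K+O(t^{-2}\tau^{-1}).\tag{2.11}$$
The variables
$$X=\frac x{2\tau},\qquad V=\frac{tv}2,\qquad\Omega=\frac{t\omega}2,\qquad z_{jl}=\frac{t^2}2A_{jl}e^{i(\theta_l-\theta_j)}$$
are bounded and Lipschitz in $\tau$. They satisfy $X'=(V-X)/\tau+O(\tau^{-2})$ and
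$$V_j'=V_j+\sum_{l\ne j}\operatorname{Re}z_{jl}\,n_{jl}+O(\tau^{-1}),\qquad\Omega_j'=\Omega_j+|\kappa|\sum_{l\ne j}\operatorname{Im}z_{jl}+O(\tau^{-1}).\tag{2.12}$$
We have $X\cdot F=-\frac1{2\tau}\sum_{j<l}r_{jl}A_{jl}\cos(\theta_l-\theta_j)=-U+O(A\tau^{-1}\log\tau)$. With (2.11), this yields
$$(X\cdot V)'=X\cdot V-|V|^2-\frac{|\Omega|^2}{|\kappa|}+O\Big(\frac{\log\tau}\tau\Big).\tag{2.13}$$
Setting $H=|V-X|^2+|\Omega|^2/|\kappa|$, we obtain
$$\Big(\frac12|X|^2+\frac{X\cdot V}\tau\Big)'=-\frac H\tau+O\Big(\frac{\log\tau}{\tau^2}\Big).$$
Hence $\int^\infty H\,d\tau/\tau<\infty$.

Suppose that $X(\tau_n)\to X^*$ with $\tau_n\to\infty$. Then $\min_{j\ne l}|X_j^*-X_l^*|=1$. By the Cauchy–Schwarz inequality, $X\to X^*$ uniformly on $[\tau_n,2\tau_n]$. The mean of $H$ on this interval tends to $0$, so the interval contains a unit interval $I_n$ with $\int_{I_n}H\to0$. As $V$ is Lipschitz, $V\to X^*$ uniformly on $I_n$. Also $z_{jl}\to0$ on $I_n$ if $|X_j^*-X_l^*|>1$.

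Integrate the first equation of (2.12) over $I_n$ and extract a subsequence. We obtain (1.5) for $X^*$, with $\sigma_{jl}=\lim\int_{I_n}\operatorname{Re}z_{jl}$. This proves (i).

*Step 4: Central configurations for $d=1$ or $k\le3$.* On the line, order the points increasingly. Adding the first $j$ equations of (1.5), with $j<k$, gives $0$ on the right-hand side unless $j\sim j+1$. Since $X_1+\dots+X_j<0$, all neighbors are in contact, and $X$ is the chain. The case $k=2$ is clear.

Let $k=3$. If $1\sim2$ is the only contact, then $X_3=0$ and $|X_1|=\frac12$, which is impossible. Suppose the contacts are $1\sim2$ and $2\sim3$. Then $3X_1=2(X_1-X_2)-(X_3-X_2)$ is a multiple of $X_1-X_2$, so the points are aligned and form a chain. Three contacts give the triangle.

The set of limit points of $X(\tau)$ is connected. So, after relabeling, it lies in the orbit of the chain, or in that of the triangle, under the orthogonal group. From now on, $\sim$ and $\sigma_{jl}$ refer to this configuration. In sums over contacts, each pair is counted once.

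*Step 5: A Lyapunov functional, and convergence.* We have $n_{jl}=X_l-X_j+o(1)$ for contacts, and $z_{jl}\to0$ for the other pairs. By (1.5),
$$\sum_{j\sim l}\sigma_{jl}\,n_{jl}\cdot(V_l-V_j)=X\cdot V+o(1),\qquad\sum_{j\sim l}\sigma_{jl}=|X|^2+o(1).$$
Moreover, $(\log|z_{jl}|)'=2-2n_{jl}\cdot(V_l-V_j)+o(1)$. Together with (2.13), this shows that
$$\Psi=\frac12\sum_{j\sim l}\sigma_{jl}\log|z_{jl}|-X\cdot V\qquad\text{satisfies}\qquad\Psi'=H+o(1).\tag{2.14}$$
Note that $\Psi$ is bounded above. Let $\Xi=|V-X|+\sum_{j\sim l}|z_{jl}-\sigma_{jl}|$.

*Claim. If $\tau_n\to\infty$ and $\int_{\tau_n}^{\tau_n+1}H\to0$, then $\Xi(\tau_n)\to0$.*

Indeed, by Ascoli's theorem, any subsequence has a further subsequence along which $(X,V,\Omega,z)(\tau_n+\cdot)$ converges uniformly on $[0,1]$. The limit has $X=V=X^*$ constant and $\Omega=0$. By (2.12) and (1.5), it satisfies, for every $j$,
$$\sum_{l:\,l\sim j}(\operatorname{Re}z_{jl}-\sigma_{jl})(X^*_l-X^*_j)=0,\qquad\sum_{l:\,l\sim j}\operatorname{Im}z_{jl}=0.$$
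For the chain, induction from one end gives $z_{jl}=\sigma_{jl}$. For the triangle, we get $z_{12}=z_{23}=z_{31}$, with real part $\frac13$. The product of these three numbers is positive, so they equal $\frac13$. The Claim follows.

By the Claim and (2.14), for each $\epsilon>0$ there is $c_\epsilon>0$ such that, for large $\tau$,
$$\Xi(\tau)\ge\epsilon\quad\Longrightarrow\quad\Psi(\tau+1)\ge\Psi(\tau)+c_\epsilon.\tag{2.15}$$
Let $\Psi_*=\sum_{j\sim l}(\frac12\sigma_{jl}\log\sigma_{jl}-\sigma_{jl})$, and fix $\eta>0$. There is $\epsilon>0$ such that, for large $\tau$, the inequality $|\Psi-\Psi_*|\ge\eta$ implies $\Xi\ge\epsilon$.

If $\Psi(\tau)\ge\Psi_*+\eta$ at some large $\tau$, then $\Psi(\tau+n)\to\infty$ by (2.15), which is impossible. On the other side, $\Psi$ gains $c_\epsilon$ in each unit step starting below $\Psi_*-\eta$, and by (2.14) it loses at most $\eta$ in any late unit step. So $\liminf\Psi\ge\Psi_*-2\eta$.

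Thus $\Psi\to\Psi_*$, and (2.15) gives $\Xi\to0$. The convergence $z_{jl}\to\sigma_{jl}$ means that (1.6) holds and that $e^{i(\theta_l-\theta_j)}\to1$ on contacts. By continuity, each $\theta_l-\theta_j$ converges to a multiple of $2\pi$. Lemma 2.2 completes the proof of Theorem 1. ∎

## 3. Construction of a cluster on bounded time intervals

In this section, $p$ is any exponent satisfying (1.2), and $X$ is a fixed attractive central configuration with positive weights $\sigma^0_{jl}$. We keep the notation $\tau=\log t$.

### 3.1. The equilibrium and its linearization

For $y\in(\mathbb R^d)^k$ and $j\sim l$, let $\lambda_{jl}(y)=(X_j-X_l)\cdot(y_j-y_l)$. Equation (1.5) is equivalent to
$$X\cdot y=\sum_{j\sim l}\sigma^0_{jl}\lambda_{jl}(y)\qquad\text{for all }y.\tag{3.1}$$
Split the space $\{\sum_jy_j=0\}$ orthogonally as $\mathcal R\oplus\mathcal K$, where $\mathcal K$ is the common kernel of the $\lambda_{jl}$. The space $\mathcal K$ consists of the infinitesimal rotations and bendings. By (3.1), $X\in\mathcal R$.

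The function
$$y\mapsto\sum_{j\sim l}\big(e^{-\lambda_{jl}(y)}+\sigma^0_{jl}\lambda_{jl}(y)\big)$$
is strictly convex and coercive on $\mathcal R$. Let $y^*\in\mathcal R$ be its minimizer, and set $\sigma_{jl}=e^{-\lambda_{jl}(y^*)}$. The Euler equation shows that (3.1), hence (1.5), also holds with the weights $\sigma_{jl}$.

Define a symmetric operator $B$ on $\mathcal R$, and the weighted graph Laplacian $\Gamma$, by
$$Bh\cdot\xi=\sum_{j\sim l}\sigma_{jl}\lambda_{jl}(h)\lambda_{jl}(\xi),\qquad(\Gamma y)_j=\sum_{l:\,l\sim j}\sigma_{jl}(y_j-y_l).$$
Here $\Gamma$ acts on families of scalars or of vectors. The operator $B$ is positive definite. Since the graph is connected, $\Gamma$ is positive definite on families with zero sum.

Let $P$ subtract from a family its mean. We use the coordinates
$$Px=\ell X+y^*+h+h^0,\qquad tPv=2X+W+W^0,\qquad\phi=P\theta,\qquad\varpi=tP\omega,\tag{3.2}$$
where $h,W\in\mathcal R$ and $h^0,W^0\in\mathcal K$. Set
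$$Y=(h,W,\phi,\varpi,W^0),\qquad g=h^0-W^0,$$
$$\mathcal MY=\big(W,\ W+2Bh,\ \varpi,\ \varpi+2\kappa\Gamma\phi,\ W^0\big).$$
An eigenvalue $\nu$ of $\mathcal M$ either equals $1$, or is such that $\nu^2-\nu$ is real and nonzero. So no eigenvalue lies on the imaginary axis. We may therefore write $Y=Y^++Y^-$ along two invariant subspaces $\mathcal E^\pm$, and choose Euclidean structures on them such that
$$\pm\,\mathcal MY^\pm\cdot Y^\pm\ge c_0|Y^\pm|^2,\qquad c_0>0.\tag{3.3}$$

*Remark.* For the chain on the line, $-B$ and $-\Gamma$ are both the restriction to zero-sum vectors of the matrix diagonalized in [8]. The eigenvalues of $B$ are thus $n(n-1)/2$ for $2\le n\le k$, and the position modes behave like $t^n$ and $t^{1-n}$.

**Definition 3.1 (A shrinking set).** *Given $C_1,C_2\ge1$, we say that $u(t)\in\mathcal V(t)$ if it has a decomposition (2.2) with*
$$t\|\varepsilon\|_{H^1}\le C_1,\qquad|g|\le C_2,\qquad\tau^{1/2}|Y^\pm|\le1,\qquad t^{1+\delta/2}|a^\pm|\le1.\tag{3.4}$$

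We will choose $C_1$, then $C_2$, then $t_0$. The constants $C$ and those in $O(\cdot)$ depend on none of them. Constants in $O_1(\cdot)$ may depend on $C_1$, and those in $O_2(\cdot)$ on $C_1$ and $C_2$.

**Lemma 3.2 (Dynamics in the shrinking set).** *Let $t\ge t_0$ with $t_0$ large, and assume (3.4) with doubled right-hand sides. Then $A\le Ct^{-2}$, and*
$$\tfrac12t^2A_{jl}=\sigma_{jl}e^{-\lambda_{jl}(h)}+O_2(\tau^{-1})\qquad\text{for }j\sim l,\tag{3.5}$$
$$Y'=\mathcal MY+O_2(\tau^{-1}),\tag{3.6}$$
$$\tau\,g\cdot g'=\Gamma g\cdot g+O_1(|g|).\tag{3.7}$$

*Proof.* Let $y=y^*+h+h^0=O_2(1)$. For a contact, $r_{jl}=\ell+\lambda_{jl}(y^*+h)+O_2(\tau^{-1})$. Since $\frac12t^2A_{jl}=q(r_{jl})/q(\ell)$, this gives (3.5). For the other pairs, $t^2A_{jl}=O_2(t^{-c})$. Hence $A\le Ct^{-2}$ and $N=O_1(t^{-1})$, so that $tN^{1+\delta}$ and $t^2E$ are $O_1(\tau^{-1})$.

For a unit vector $\xi\in(\mathbb R^d)^k$, we have
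$$t^2F\cdot\xi=-\sum_{j\sim l}t^2A_{jl}\cos(\phi_l-\phi_j)\,\frac{\ell\,\lambda_{jl}(\xi)+(y_j-y_l)\cdot(\xi_j-\xi_l)}{r_{jl}}+O_2(t^{-c}).$$
Recall that $|Y|^2\le C/\tau$. If $\xi\in\mathcal R$, then (3.5) and (3.1) give
$$t^2F\cdot\xi=(-2X+2Bh)\cdot\xi+O_2(\tau^{-1}).$$
If $\xi\in\mathcal K$, the terms $\lambda_{jl}(\xi)$ vanish, and
$$t^2F\cdot\xi=-\tau^{-1}\Gamma y\cdot\xi+O_2(\tau^{-3/2}).\tag{3.8}$$
Similarly, $t^2G=-2\Gamma\phi+O_2(\tau^{-1})$.

Insert these expansions in (2.4) and (2.5), and use $\ell'=2+O(\tau^{-1})$. This gives (3.6). Projecting the same equations on $\mathcal K$, we get $g'\cdot\xi=-t^2F\cdot\xi+O_1(\tau^{-1})$ for unit $\xi\in\mathcal K$. Since $y-g=y^*+h+W^0=O(1)$, (3.7) follows from (3.8) when $t_0$ is large. ∎

### 3.2. The topological argument

**Proposition 3.3 (Uniform backward estimates).** *There are $t_0$ and $C_*$ such that, for every $T>t_0$, equation (1.1) has a solution on $[t_0,T]$ whose decomposition (2.2) satisfies*
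$$t\|\varepsilon\|_{H^1}+|h^0|+\tau^{1/2}(|h|+|\phi|)\le C_*.\tag{3.9}$$

*Proof.* *Final data.* Let $\mathbb B$ be the product of the closed unit balls of $\mathcal E^-$ and $\mathbb R^k$. The second factor is omitted if $\kappa>0$. Given $(\hat Y,\hat a)\in\mathbb B$, we prescribe at time $T$
$$Y^-=(\log T)^{-1/2}\hat Y,\qquad a^-=T^{-1-\delta/2}\hat a,\qquad Y^+=0,\qquad g=0,\qquad a^+=0,$$
and we require $x$, $\theta$, $v$ and $\omega$ to have zero mean. By (3.2), this determines $x$ and $\theta$, and target values of size $O(1/T)$ for $v$ and $\omega$.

The functions $xQ$, $i\Lambda Q$, $i\nabla Q$, $Q$ and $Z^\pm$ are linearly independent over $\mathbb R$. Indeed, the first four families are independent and lie in the generalized kernel of $\psi\mapsto\mathcal L(i\psi)$, while the $Z^\pm$ are eigenfunctions for $\pm e_0$. Translate all these functions by $x_j$ and multiply them by $e^{i\theta_j}$, for $j=1,\dots,k$. The resulting family has a uniformly invertible Gram matrix when $t_0$ is large.

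We take $\varepsilon(T)$ in its real span, such that (2.2) holds, the $a^\pm$ have their prescribed values, and the linear terms in (2.3) equal the targets for $v$ and $\omega$. This defines $u(T)$, continuously in $(\hat Y,\hat a)$, with
$$\|\varepsilon(T)\|_{H^1}\le C/T,\qquad|S(u)-kS(Q)|\le C/T^2.\tag{3.10}$$
The values $v(T)$ and $\omega(T)$ differ from their targets by $O(T^{-2})$. We subtract these constants from $v(t)$ and $\omega(t)$. This affects none of the estimates above for $t\le T$, since $T^{-2}\le t^{-2}\le CA$ under (3.4), even with doubled bounds.

For $C_1$ large, we have $u(T)\in\mathcal V(T)$. Let $t^*\in[t_0,T]$ be the infimum of the times $t$ such that $u$ exists on $[t,T]$ and $u(s)\in\mathcal V(s)$ for all $s\in[t,T]$. The $H^1$ norm is bounded there, so the solution and its decomposition extend slightly beyond $t^*$.

*Claim. For suitable $C_1$, $C_2$ and $t_0$, the following holds at every $t\in[t^*,T]$.*

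*(i) $t\|\varepsilon\|_{H^1}\le C_1/2$.*

*(ii) If one of $|g|$, $\tau^{1/2}|Y^+|$, $t^{1+\delta/2}|a^+|$ equals its bound in (3.4), then it is strictly increasing near $t$.*

*(iii) If one of $\tau^{1/2}|Y^-|$, $t^{1+\delta/2}|a^-|$ equals $1$, then it is strictly decreasing near $t$.*

*Proof of the Claim.* Since $\sum_jG_j=0$, integrating (2.5) from $T$ gives $\sum_j\omega_j=O_1(t^{-1}\tau^{-1})$. With the bound on $\varpi$, we get $|\omega|\le1/t$. Then (2.7) and (3.10) yield
$$t^2\|\varepsilon\|_{H^1}^2\le C+O_1(\tau^{-1}).$$
This gives (i) if $C_1$ is fixed large and $t_0$ is large.

By (3.7) and the positivity of $\Gamma$, we can next fix $C_2$ such that $g\cdot g'>0$ when $|g|$ is near $C_2$.

When $\tau|Y^\pm|^2$ is near $1$, (3.3) and (3.6) give $\pm(\tau|Y^\pm|^2)'\ge c_0-O_2(\tau^{-1/2})>0$. When $t^{2+\delta}|a^\pm|^2$ is near $1$, (2.6) gives $\pm\frac d{dt}(t^{2+\delta}|a^\pm|^2)\ge e_0-O_1(t^{-\delta/2})>0$. The Claim is proved.

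*Conclusion.* Suppose that $t^*>t_0$ for every point of $\mathbb B$. Then one of the inequalities (3.4) is an equality at $t^*$.

The quantities in (ii) vanish at $T$. They cannot reach their bounds at any $t\in[t^*,T)$, since they would exceed them just after $t$. So, in view of (i), the equality concerns $Y^-$ or $a^-$. By (iii), all the inequalities (3.4) are strict on $(t^*,T]$, and one of them fails just before $t^*$. By continuity of the flow, $t^*$ is then a continuous function on $\mathbb B$. Item (iii) also shows that $t^*=T$ on $\partial\mathbb B$. Therefore
$$(\hat Y,\hat a)\longmapsto\big(\tau^{1/2}Y^-,\ t^{1+\delta/2}a^-\big)\big|_{t=t^*}$$
is a retraction of $\mathbb B$ onto $\partial\mathbb B$, contradicting Brouwer's theorem. Hence $t^*=t_0$ for some final data, and (3.9) follows from (3.4). ∎

## 4. Clusters with prescribed center of mass

*Proof of Theorem 2.*

**Part 1: Passing to the limit.** Let $T_n\to\infty$, and let $u_n$ be given by Proposition 3.3. After a translation and a phase rotation, which do not affect (3.9), its parameters satisfy $\sum_jx_j(t_0)=0$ and $\sum_j\theta_j(t_0)=0$. By (2.4), the parameters are equi-Lipschitz. Along a subsequence, they converge locally uniformly to some $(x(t),\theta(t))$.

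The sequence $u_n$ is bounded in $H^1$, and $\partial_tu_n$ is bounded in $H^{-1}$. By the theorems of Ascoli and Rellich, a further subsequence converges in $L^2_{\rm loc}$, locally uniformly in time. Its limit $u\in L^\infty([t_0,\infty),H^1)$ solves (1.1) in the sense of distributions, and $u_n(t)\rightharpoonup u(t)$ in $H^1$ for each $t$. By uniqueness in $L^\infty_tH^1$, we have $u\in C([t_0,\infty),H^1)$.

The conditions (2.2) and the bound (3.9) pass to the limit. Therefore $u$ is a cluster, and
$$N\le\frac Ct,\qquad Px=\ell X+O(1),\qquad P\theta\to0.$$
For contacts, $r_{jl}=\ell+\lambda_{jl}(y^*)+o(1)$, which is (1.6).

**Part 2: Use of the symmetries.** By Lemma 2.2, the means of the $x_j$ and of the $\theta_j$ converge. A translation and a phase rotation make their limits equal to $\zeta_0$ and $0$. Then $\theta_j\to0$ for all $j$, and Theorem 2 follows. ∎

*Remark.* For $\lambda>0$ and $c\in\mathbb R^d$, the function
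$$\lambda^{\frac2{p-1}}e^{i(c\cdot x/2-|c|^2t/4)}\,u\big(\lambda^2t,\lambda(x-ct)\big)$$
is a multi-soliton whose $k$ solitons all have frequency $\lambda^2$ and velocity $c$.

*Proof of Corollary 1.1.* For $d=1$, we have $\ell-\log\sigma_{j,j+1}=\log\frac{c_1t^2}{j(k-j)}$. The gaps and the center of mass determine the ordered positions. Existence follows from Theorem 2 applied to the chain, and a phase rotation. The converse follows from Theorem 1 (ii). ∎

## Appendix A. Derivation of the reduced system

We prove Proposition 2.1. Replace $u$ by $e^{-it}u$, so that
$$i\partial_tu=S'(u)=-\Delta u+u-f(u),\qquad f(u)=|u|^{p-1}u.$$
Let $R=\sum_jQ_j$ and $\bar p=\min(p,2)$. The constant $\delta>0$ may be decreased finitely many times.

The decomposition (2.2) is the usual application of the implicit function theorem. By (2.1), the Jacobian of the orthogonality conditions with respect to $(x,\theta)$ is close to a fixed invertible diagonal matrix. The parameters are $C^1$ because $u\in C^1_tH^{-1}$.

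*Step 1: Interaction integrals.* By (1.3), $|\nabla Q|\lesssim Q\lesssim e^{-|x|}$. Hence, for each $s>0$,
$$|Q_jQ_l|\lesssim e^{-r_{jl}},\qquad\int|Q_jQ_l|^s\lesssim r_{jl}^de^{-sr_{jl}}.\tag{A.1}$$
Also $e^{-D/2}\lesssim D^{\frac{d-1}4}N$. As $|z|\to\infty$, we have
$$\int Q^p(x)Q(x-z)\,dx=\frac m4q(|z|)\big(1+O(|z|^{-1})\big),\qquad\int Q^p(x)\nabla Q(x-z)\,dx=\frac m4q(|z|)\Big(\frac z{|z|}+O(|z|^{-1})\Big).\tag{A.2}$$
Indeed, for $|x|\le|z|^{1/2}$, (1.3) gives
$$Q(x-z)=Q(z)\,e^{x\cdot z/|z|}\Big(1+O\Big(\frac{1+|x|^2}{|z|}\Big)\Big),$$
and the analogous expansion for $\nabla Q$. The function $Q^pe^{|x|}(1+|x|^2)$ is integrable. By (A.1), the region $|x|\ge|z|^{1/2}$ contributes $O(e^{-(p-1)|z|^{1/2}}|z|^de^{-|z|})$.

At a given point, let $s_1\ge s_2$ be the two largest of the numbers $|Q_j|$, so that $s_2\lesssim e^{-D/2}$. Taylor's formula around the largest term gives
$$\Big|f(R)-\sum_jf(Q_j)\Big|\lesssim s_1^{p-1}s_2\lesssim(s_1s_2)^{\bar p/2},$$
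$$\Big|\frac{|R|^{p+1}-\sum_j|Q_j|^{p+1}}{p+1}-\sum_{j\ne l}\operatorname{Re}\big(f(Q_j)\bar Q_l\big)\Big|\lesssim s_1s_2^{\bar p}.$$
Using (A.1), (A.2) and $(-\Delta+1)Q_j=f(Q_j)$, we deduce that
$$\|S'(R)\|_{L^2}\lesssim N^{1+\delta},\qquad S(R)=kS(Q)-\frac m4U+O(E).\tag{A.3}$$

*Step 2: Linear functionals of $\varepsilon$.* We have
$$\partial_t\varepsilon=-iS'(R+\varepsilon)+\sum_j(\dot x_j\cdot\nabla Q_j-i\dot\theta_jQ_j),$$
as well as
$$|f(R+\varepsilon)-f(R)-f'(R)\varepsilon|\lesssim|\varepsilon|^{\bar p}+|\varepsilon|^p,\qquad|f'(R)-f'(Q_j)|\lesssim\sum_{l\ne j}|Q_l|^{\bar p-1}.\tag{A.4}$$
Let $\psi$ and $\nabla\psi$ be bounded and exponentially decaying. By (A.3) and (A.4),
$$\frac d{dt}\langle\varepsilon_j,\psi\rangle=\langle\mathcal L\varepsilon_j,i\psi\rangle+\langle\dot x_j\cdot\nabla Q-i\dot\theta_jQ,\psi\rangle+O\big(N^{1+\delta}+N^\delta(|\dot x|+|\dot\theta|)\big).$$
Take $\psi=xQ$ and $\psi=i\Lambda Q$, and use (2.1) and (2.2). We first get $|\dot x|+|\dot\theta|\lesssim N$, and then
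$$\dot x_j=-\frac4m\langle\varepsilon_j,i\nabla Q\rangle+O(N^{1+\delta}),\qquad\dot\theta_j=\frac{4\kappa}m\langle\varepsilon_j,Q\rangle+O(N^{1+\delta}).\tag{A.5}$$
The functions $Z^\pm$ lie in the range of $\mathcal L$, so they are orthogonal to $\nabla Q$ and $iQ$. Taking $\psi=Z^\pm$ gives (2.6).

*Step 3: Localized mass and momentum.* Fix $j$, and let $\eta=(\bar p-1)/30$. Let $\chi=\chi_0(|x-x_j|/D)$, where $\chi_0$ is smooth, equals $1$ on $[0,\frac12+\eta]$, and vanishes beyond $\frac12+2\eta$. Thus the cutoff lies slightly past the midpoint between two nearest solitons. Set
$$\tilde R=\sum_{l\ne j}Q_l,\qquad\rho=\sum_{l\ne j}|Q_l|,\qquad w=u-\tilde R=Q_j+\varepsilon,$$
and define
$$v_j=\frac2m\operatorname{Im}\int\chi\,\bar w\nabla w,\qquad\omega_j=\frac{2\kappa}m\Big(\int\chi|w|^2-m\Big).$$
On $\{\chi\ne1\}$, the function $Q_j$ is $O(N)$ in $H^1\cap L^\infty$. This gives (2.3), and (2.4) follows from (A.5).

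The function $w$ solves
$$\partial_tw=i(\Delta w-w+\Theta),\qquad\Theta=f(u)-\sum_{l\ne j}f(Q_l)+i\partial_t\tilde R.$$
The spatial derivatives of $\chi$, and $\partial_t\chi$, are $O(1/D)$. On their support, $w$ is $O(N)$ in $H^1$. The local conservation laws therefore give
$$\frac d{dt}\,\frac12\int\chi|w|^2=\langle i\Theta,\chi w\rangle+O\Big(\frac{N^2}D\Big),\qquad\frac d{dt}\operatorname{Im}\int\chi\bar w\nabla w=-\langle\Theta,2\chi\nabla w+w\nabla\chi\rangle+O\Big(\frac{N^2}D\Big).\tag{A.6}$$
Here $\langle f(u),\chi\nabla u\rangle$ stands for $-\frac1{p+1}\int|u|^{p+1}\nabla\chi$. With this convention, (A.6) holds for $H^1$ solutions: the terms quadratic in $u$ obey the standard local identities, and the others pair $u$ with fixed regular profiles.

Let $\mathcal B$ be the ball of center $x_j$ and radius $(\frac12+2\eta)D$. On $\mathcal B$,
$$\rho\lesssim e^{-(1-4\eta)D/2},\qquad|Q_j|^{p-1}\rho\lesssim(|Q_j|\rho)^{\bar p-1}\rho^{2-\bar p}\lesssim e^{-(\bar p-4\eta)D/2}.$$
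Consequently, for $1\le s\le\infty$,
$$\|\rho\|_{L^s(\mathcal B)}\lesssim N^{1-5\eta},\qquad\big\||Q_j|^{p-1}\rho\big\|_{L^2(\mathcal B)}\lesssim N^{\bar p-5\eta},\qquad\int|Q_j|\rho\lesssim N^{2-\eta}.$$
In particular, $u-Q_j=\tilde R+\varepsilon$ is $O(N^{1-5\eta})$ in $L^2(\mathcal B)\cap L^{p+1}(\mathcal B)$. We also have
$$|\Theta-f(u)|\lesssim\rho^p+N\rho,\qquad|f(u)-f(Q_j)|\lesssim|Q_j|^{p-1}|u-Q_j|+|u-Q_j|^p.$$
Hölder's inequality now gives
$$\int_{\mathcal B}|\Theta-f(u)|(|w|+|\nabla w|)\lesssim N^{(\bar p-1)(1-5\eta)+2-5\eta},$$
$$\int|\nabla\chi|\,|u|^p(|u|+|w|)\lesssim N^{(\bar p+1)(1-5\eta)},$$
$$\int_{\mathcal B}|f(u)-f(Q_j)|\,\rho\lesssim N^{\bar p+1-10\eta}+N^{(\bar p+1)(1-5\eta)},$$
$$\int|1-\chi|\,|Q_j|^p\rho\lesssim N^{\bar p+1-\eta}.$$
By the choice of $\eta$, all these exponents are at least $2+\frac{\bar p-1}2$.

Substitute $w=u-\tilde R$ in (A.6), and recall that $\langle if(u),\chi u\rangle=0$. The four bounds above leave
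$$\frac m{4\kappa}\dot\omega_j=-\langle if(Q_j),\tilde R\rangle+O(E),\qquad\frac m2\dot v_j=2\langle f(Q_j),\nabla\tilde R\rangle+O(E).$$
By (A.2), the main terms equal $-\frac m4G_j$ and $\frac m2F_j$, up to $O(A/D)$. This is (2.5).

*Step 4: The action.* By (A.3) and (A.4),
$$S(u)-kS(Q)=-\frac m4U+\frac12\langle S''(R)\varepsilon,\varepsilon\rangle+O(E).\tag{A.7}$$
In particular, $|S(u)-kS(Q)|\lesssim N^2$.

Let $\mathcal Z=\{Q\}$ if $\kappa>0$, and $\mathcal Z=\{Z^+,Z^-\}$ if $\kappa<0$. Let $\Pi$ be the $L^2$ projection on the span of $\nabla Q$ and $iQ$, which is orthogonal to $\mathcal Z$.

Suppose that $\psi$ is orthogonal to $xQ$, $i\Lambda Q$ and $\mathcal Z$. Then (S1) or (S2) applies to $\psi-\Pi\psi$, and (2.1) gives $\|\Pi\psi\|_{H^1}\lesssim\|\psi-\Pi\psi\|_{L^2}$. So $\mathcal L$ is coercive on such $\psi$. It follows that, for all $\psi\in H^1$,
$$\langle\mathcal L\psi,\psi\rangle\ge c\|\psi\|_{H^1}^2-C\Big(|\langle\psi,xQ\rangle|^2+\langle\psi,i\Lambda Q\rangle^2+\sum_{Z\in\mathcal Z}\langle\psi,Z\rangle^2\Big).\tag{A.8}$$

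Take real functions with $\sum_{j=0}^k\varphi_j^2=1$ and $|\nabla\varphi_j|\lesssim1/D$. For $j\ge1$, let $\varphi_j$ equal $1$ for $|x-x_j|\le D/4$ and vanish for $|x-x_j|\ge D/3$. By (A.4), as $D\to\infty$,
$$\langle S''(R)\varepsilon,\varepsilon\rangle=\sum_{j=1}^k\langle S''(Q_j)\varphi_j\varepsilon,\varphi_j\varepsilon\rangle+\|\varphi_0\varepsilon\|_{H^1}^2+o(\|\varepsilon\|_{H^1}^2).$$
Apply (A.8) to each term of the sum, and use (2.2). For $D$ large, we obtain
$$\langle S''(R)\varepsilon,\varepsilon\rangle\ge c\|\varepsilon\|_{H^1}^2-C\sum_{j=1}^k\sum_{Z\in\mathcal Z}\langle\varepsilon_j,Z\rangle^2.$$
With (A.7) and (2.3), this gives (2.7), and Proposition 2.1 is proved. ∎
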